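\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Global NLS approximation for the Euler-Poisson equation]
{Global in time justification of the NLS approximation\\ for the ion Euler-Poisson equation}
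\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wave packets of amplitude $\epsilon$ in the one-dimensional ion Euler-Poisson equation are known to follow the nonlinear Schr\"odinger (NLS) equation for times of order $\epsilon^{-2}$. We remove this time restriction for every Schwartz solution of the NLS equation that has modified scattering. This includes all Schwartz solutions in the defocusing case, of any size. We construct global solutions of the Euler-Poisson equation for which the error is $O(\epsilon^{3/2})$ in $W^{s,\infty}$ for all $t\ge0$. In $H^s$ the error is $O(\epsilon^{3/2}(1+\epsilon^2t))$, so that the approximation holds for $t=o(\epsilon^{-3})$, and for these solutions this time scale is in general sharp. After an explicit correction of the phase, the $H^s$ error is $O(\epsilon^{3/2})$ for all $t\geq0$. The proof combines a global approximate solution of arbitrary order with a polynomial bound for the linearized flow.
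\end{abstract}
\maketitle

\section{\textbf{Introduction}}

The envelope of a small, slowly modulated wave train in a dispersive medium is expected to obey the nonlinear Schr\"odinger (NLS) equation. We ask for how long this description remains correct for ion acoustic waves, which are governed by the Euler-Poisson equation
\begin{equation}\label{EP}
\pt n+\px(nv)=0,\qquad \pt v+v\px v+\px\ln n+\px\phi=0,\qquad \px^2\phi=e^\phi-n .
\end{equation}
Here $x\in\R$, $t\ge0$, and $n$, $v$, $\phi$ are the ion density, the ion velocity and the electric potential. Put $\rho=n-1$ and $U=(\rho,v)^T$. Right-moving linear waves have the form $e^{i(kx-\omega(k)t)}\varphi(k)$, where
\[
\omega(k)=kq(k),\qquad q(k)=\sqrt{\frac{2+k^2}{1+k^2}},\qquad \varphi(k)=(1,q(k))^T .
\]
Fix $k_0>0$ and let $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)$. The NLS approximation is
\begin{equation}\label{ansatz}
\epsilon\Psi_{NLS}=\epsilon A(X,T)e^{i(k_0x-\omega_0t)}\varphi(k_0)+c.c.,\qquad X=\epsilon(x-c_gt),\quad T=\epsilon^2t,
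\end{equation}
where
\begin{equation}\label{NLS}
\partial_TA=i\nu_1\partial_X^2A+i\nu_2|A|^2A,\qquad \nu_j=\nu_j(k_0).
\end{equation}
The coefficient $\nu_1(k)=\omega''(k)/2$ vanishes for $k>0$ only at $k_*=(1+\sqrt7)^{1/2}$. The real coefficient $\nu_2(k)$ is given in Remark \ref{Rnu}. The equation is defocusing, that is $\nu_1\nu_2<0$, for all small and for all large $k_0$.

Liu and Pu \cite{LP} proved that for $A\in C([0,T_0],H^s)$, $s\ge6$, there are solutions of \eqref{EP} with
\begin{equation}\label{old}
\sup_{0\le t\le T_0/\epsilon^2}\|U-\epsilon\Psi_{NLS}\|_{H^s}\le C\epsilon^{3/2},
\end{equation}
where $C$ and the admissible range of $\epsilon$ depend on $T_0$. Their result has been extended to cold ions, to two counter-propagating packets, and to the non-isentropic system; see \cite{LLP,LP2} and the references there. All of these theorems concern the time scale $\epsilon^{-2}$. So do the justification results for water waves \cite{TW,DSW,IT} and for a quasilinear Klein-Gordon equation \cite{D}. Feola and Giuliani \cite{FG} reached times $\epsilon^{-2-\mathfrak d}$, $\mathfrak d<1$, for quasilinear Klein-Gordon equations on large tori. They work in a regime where the NLS solution is small, and with almost every value of the mass.

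Global solutions for all small, smooth, localized data are known for irrotational ion flows in three dimensions \cite{GP} and for the electron system in one dimension \cite{GHZ}. For \eqref{EP} this problem is open, see \cite{LLP}. Thus the existence of the wave packets for long times is part of what we have to prove.

We use the dispersion of the envelope. Let $k_0\ne k_*$, and write
\begin{equation}\label{lens}
A(X,T)=S^{-1/2}e^{iSy^2/(4\nu_1)}V(S,y),\qquad S=1+T,\quad y=X/S .
\end{equation}

\begin{definition}
A solution of \eqref{NLS} with $A(\cdot,0)$ in the Schwartz class $\mathcal S$ is a \emph{scattering solution} if there are $W\in L^\infty(\R)$ and $\kappa>0$ such that
\begin{equation}\label{scat}
\big\|V(S)-We^{i\nu_2|W|^2\log S}\big\|_{L^\infty}\lesssim S^{-\kappa},\qquad S\ge1 .
\end{equation}
\end{definition}

This is the usual modified scattering asymptotics. Deift and Zhou \cite[Theorem 1.10]{DZ} proved \eqref{scat}, with any $\kappa<1/4$, when $\nu_1\nu_2<0$ and the initial datum is any element of $H^{1,1}=\{f\in H^1:Xf\in L^2\}$. Hayashi and Naumkin \cite{HN} proved it for both signs when the datum is small in $H^{1,1}$. (We apply both results with initial time $T=-1$.) Hence all defocusing Schwartz solutions, and all small Schwartz solutions, are scattering solutions.

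Our main result is the following.

\begin{theorem}\label{Thm1}
Let $k_0>0$, $k_0\neq k_*$, let $s\ge2$ be an integer, and let $A$ be a scattering solution. There are $C,K,\epsilon_0>0$ such that for every $\epsilon\in(0,\epsilon_0)$ equation \eqref{EP} has a global solution $U^\epsilon\in C([0,\infty),H^s)$ with the following properties.

\emph{(i)} For all $t\ge0$,
\begin{align}
\|U^\epsilon(t)-\epsilon\Psi_{NLS}(t)\|_{W^{s,\infty}}&\le C\epsilon^{3/2},\label{main1}\\
\|U^\epsilon(t)-\epsilon\Psi_{NLS}(t)\|_{H^s}&\le C\epsilon^{3/2}(1+\epsilon^2t).\label{main2}
\end{align}

\emph{(ii)} Let $\Psi_\Omega$ be obtained from $\Psi_{NLS}$ by replacing $A$ with $Ae^{i\Omega}$, where $\Omega$ is the real phase \eqref{Omega}. Then
\begin{equation}\label{main3}
\sup_{t\ge0}\|U^\epsilon(t)-\epsilon\Psi_\Omega(t)\|_{H^s}\le C\epsilon^{3/2}.
\end{equation}

\emph{(iii)} Let $\gamma=-\omega'''(k_0)/(6\omega''(k_0)^3)$. For every $T_1>0$,
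\begin{equation}\label{main4}
\lim_{\epsilon\to0}\epsilon^{-1/2}\big\|(U^\epsilon-\epsilon\Psi_{NLS})(T_1\epsilon^{-3})\big\|_{L^2}
=\sqrt2\,|\varphi(k_0)|\,\big\|(e^{i\gamma T_1y^3}-1)W\big\|_{L^2}.
\end{equation}

\emph{(iv)} Let $U(0)\in H^s$ and $d=\|U(0)-U^\epsilon(0)\|_{H^s}$. As long as $(t+\epsilon^{-2})^{2K}d\le1$, the solution $U$ exists and satisfies $\|U(t)-U^\epsilon(t)\|_{H^s}\le(t+\epsilon^{-2})^Kd$.
\end{theorem}

If the rate is not needed, the smoothness assumption can be removed.

\begin{corollary}\label{Cor}
Let $\nu_1\nu_2<0$, $s\geq2$ and $A(\cdot,0)\in H^{1,1}$. Then \eqref{EP} has solutions $U^\epsilon\in C([0,\infty),H^s)$ with $\sup_{t\ge0}\|U^\epsilon-\epsilon\Psi_{NLS}\|_{L^\infty}=o(\epsilon)$ as $\epsilon\to0$.
\end{corollary}

\begin{remark}
Estimates \eqref{main1} and \eqref{main3} are two versions of \eqref{old} with $T_0=\infty$. Since $\epsilon\Psi_{NLS}$ has size $\epsilon^{1/2}$ in $H^s$, \eqref{main2} justifies the uncorrected approximation for all $t=o(\epsilon^{-3})$. The limit \eqref{main4} is positive if $A\ne0$ and $\omega'''(k_0)\ne0$, and the last condition excludes only finitely many $k_0$. In that case the error of $U^\epsilon$ at $t\sim\epsilon^{-3}$ is as large as the packet, so neither this time scale nor the linear growth in \eqref{main2} can be improved. By (iv), the $H^s$ statements hold up to any fixed power of $1/\epsilon$ for an open set of initial data.
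\end{remark}

\begin{remark}
As in \cite{LP}, the initial data are chosen together with the solution. We do not treat all data at distance $\epsilon^{3/2}$ from $\epsilon\Psi_{NLS}(0)$, and the sharpness in (iii) refers to the solutions constructed here. Unlike \eqref{old}, our theorem needs a localized envelope, and it excludes envelopes that contain solitons.
\end{remark}

Several ideas come from earlier work. The low frequency weight and the two successive normal forms at low frequency go back to \cite{S,DSW} and were used for \eqref{EP} in \cite{LP}. Placing a normal form inside the energy is the method of \cite{HITW,D}. Expanding along rays and solving backward from $t=\infty$ is the usual way to construct modified wave operators; see \cite{O,LS,Y}, and \cite{KM} for large NLS data. There are two new points. The first is an expansion to all orders that is uniform in both $\epsilon$ and $t$, and that includes the long waves coupled to the packet. The second is a bound for the linearized flow that grows only polynomially in time.

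Section 2 constructs the approximate solution. Section 3 derives the error equation and states the linear estimate. Section 4 contains the normal form transformations, and Section 5 contains the energy estimate and the proofs of the results above.

\textbf{Notation}. We write $D=-i\px$, $\nabla=(\pt,\px)$, $\jp{x}=(1+x^2)^{1/2}$, and $f\lesssim g$ if $f\le Cg$ with $C$ independent of $\epsilon,t,x$. The parameter $\epsilon$ is always small. We use the following elementary facts: $q$ is strictly decreasing in $|k|$, and $0<\omega'(k)<\omega'(0)=\sqrt2$ for $k\ne0$. For small $\rho\in H^s$, $s\geq1$, the Poisson equation defines a smooth map $\rho\mapsto\phi(\rho)\in H^{s+2}$ with derivative $(e^\phi-\px^2)^{-1}$.

\section{\textbf{Derivation of the approximation and estimates for the residual}}

\subsection{The envelope at large times}
The function $V$ in \eqref{lens} solves
\begin{equation}\label{V}
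S\partial_SV=i\nu_1S^{-1}V_{yy}+i\nu_2|V|^2V .
\end{equation}
We first show that \eqref{scat} improves itself.

\begin{lemma}\label{Lenv}
For a scattering solution, $W\in\mathcal S$, and for all $j,l,m\ge0$ and $\delta>0$,
\[
\big|(S\partial_S)^j\partial_y^l\big(V-We^{i\nu_2|W|^2\log S}\big)\big|\lesssim S^{-1+\delta}\jp y^{-m}.
\]
\end{lemma}

\begin{proof}
We have $V(S)\in\mathcal S$, the norm $\|V\|_{L^2}$ is constant, and $V$ is bounded. Let $C_0=3|\nu_2|\sup|V|^2$. By \eqref{V}, $\|V_y\|_{L^2}\lesssim S^{C_0}$. Given $|y-y'|\le1$, apply this bound and \eqref{scat} at $S=|y-y'|^{-1/(4C_0+4)}$. The values of $We^{i\nu_2|W|^2\log S}$ at $y$ and $y'$ then differ by at most a constant times a positive power of $|y-y'|$. Thus $|W|$ is H\"older continuous, and then so is $W$.

Fix $j\ge2$ and write $V=V_1+V_2$, where $V_1$ is the mollification of $V$ at scale $S^{-1/j}$. By \eqref{scat} and the H\"older continuity, $\|V_2\|_{L^\infty}\to0$ as $S\to\infty$. Expand $\partial_y^j(|V|^2V)$. The terms with all derivatives on one factor contribute at most $C_0\|\partial_y^jV\|_{L^2}$ to the energy estimate. In the other terms we split each factor. Products containing only $V_1$ are $O(S)$ in $L^2$. Products containing $V_2$ are $O(\|V_2\|_{L^\infty}^{1/j}\|\partial_y^jV\|_{L^2})$, by H\"older's inequality and
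\[
\|\partial^lf\|_{L^{2j/l}}\lesssim\|f\|_{L^\infty}^{1-l/j}\|\partial^jf\|_{L^2}^{l/j}.
\]
Hence $S\partial_S\|\partial_y^jV\|_{L^2}\le(C_0+o(1))\|\partial_y^jV\|_{L^2}+CS$, and $\|\partial_y^jV\|_{L^2}\lesssim S^{C_0+2}$. The exponent does not depend on $j$. Interpolation with $L^2$ gives $\|V\|_{H^l}\lesssim S^\delta$ for all $l$ and $\delta>0$. Next,
\[
S\partial_S\|\jp y^mV\|_{L^2}\lesssim S^{-1}\|\jp y^{m-1}V_y\|_{L^2}\lesssim S^{-1}\big(\|\jp y^mV\|_{L^2}+\|V\|_{H^m}\big),
\]
so the weighted norms are bounded. Therefore every Schwartz seminorm of $V$ is $O(S^\delta)$.

Now \eqref{V} gives $S\partial_S|V|^2=O(S^{-1+\delta})$ in $\mathcal S$, so $|V|^2-|W|^2=O(S^{-1+\delta})$ in $\mathcal S$. It follows that $S\partial_S(e^{-i\nu_2|W|^2\log S}V)=O(S^{-1+\delta})$ in $\mathcal S$. Integration from $S=\infty$ proves the case $j=0$, and the equation gives the other cases.
\end{proof}

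\subsection{The phase and the function classes}
Set
\[
\tau=t+\epsilon^{-2},\qquad \mu=\tau^{-1/2}=\epsilon S^{-1/2},\qquad h=(\epsilon\tau)^{-1}=\mu S^{-1/2},\qquad c=c_g+\epsilon y .
\]
Then $c=(x+c_g\epsilon^{-2})/\tau$ is the velocity of the ray through $(t,x)$. In the coordinates $(S,y)$ we have
\[
\px=h\partial_y,\qquad Z:=\tau(\pt+c\px)=S\partial_S .
\]

Fix $\delta_0>0$ with $100\delta_0<\min\{k_0,\,2\omega(k_0)-\omega(2k_0)\}$. Since $\omega''(k_0)\ne0$, we can choose $\delta_1>0$ and a smooth function $k=k(c)$ on $\R$, constant for large $|c|$, such that $k(c_g)=k_0$, $|k-k_0|\le\delta_0$, and $\omega'(k(c))=c$ for $|c-c_g|\le2\delta_1$. Define
\begin{align}
\theta&=k_0x-\omega_0t+\tau\int_{c_g}^c(k(c')-k_0)\,dc',\nonumber\\
\Omega&=\tau\int_{c_g}^c\Big(k(c')-k_0-\frac{c'-c_g}{2\nu_1}\Big)dc'+(\nu_2(k)-\nu_2)|W(y)|^2\log S .\label{Omega}
\end{align}
Then $\theta_x=k$ everywhere, and $\theta_t=-\omega(k)$ for $|c-c_g|\le2\delta_1$. The symbols $\nu_1,\nu_2$ without argument always denote the values at $k_0$.

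We use two classes of smooth $\epsilon$-dependent functions, one for the packet and one for long waves. We write $f\in\cP^p$ if $f=0$ for $|c-c_g|\ge\delta_1$ and
\[
|\partial_y^lZ^jf|\lesssim\mu^pS^\delta\jp y^{-m}\qquad\text{for all }j,l,m\geq0,\ \delta>0 .
\]
Elements of $\cP^p$ may also depend on a variable $\vartheta\in\R/2\pi\mathbb Z$, with the same bounds for all $\vartheta$-derivatives. We write $f\in\cB^p$ if $f$ does not depend on $\vartheta$ and
\[
|\nabla^\alpha Z^jf|\lesssim\mu^ph^{|\alpha|}S^\delta\jp c^{-3/4}\qquad\text{for all }\alpha,j,\ \delta>0 .
\]
Put $\cZ^p=h\cP^p+\cB^{p+2}$. Orders add under multiplication, and a product with a factor in a class $\cP$ is in a class $\cP$. Elements of $\cP^p$ that do not depend on $\vartheta$ lie in $\cB^p$. Moreover $\nabla\cP^p\subset h\cP^p\subset\cP^{p+1}$ and $\nabla\cB^p\subset\cB^{p+1}$. After the substitution $\vartheta=\theta$, for every $J$,
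\begin{equation}\label{norms}
\|f\|_{H^J}\lesssim\epsilon^{1/2}\mu^{p-1}S^\delta\quad(f\in\cP^p),\qquad
\|f\|_{H^J}\lesssim\mu^{p-1}S^\delta\quad(f\in\cB^p).
\end{equation}

Long waves are governed by $\Box=\pt^2-2\px^2$. Let
\[
\mathcal I_\pm f(t,x)=-\int_t^\infty f\big(t',x\pm\sqrt2(t'-t)\big)dt' .
\]

\begin{lemma}\label{Llong}
Let $p\ge2$ and $f\in\cZ^p$. Then $\mathcal I_\pm f\in\cB^p$. There is a function $\beta=\Box^{-1}f$, unique up to a constant, with $(\pt\mp\sqrt2\px)\beta=\mathcal I_\pm f$. It satisfies $\Box\beta=f$ and $\nabla\beta\in\cB^p$. If $G\in\cP^0$ and $\mathbf g=(g_0,g_1)$ is a smooth function of $c$, then
\begin{equation}\label{local}
\mathcal I_\pm\nabla\cdot(\mu^2\mathbf gG)=\mu^2m_\pm G+\mathcal I_\pm\big(\mu^4(g_0-m_\pm)ZG\big),\qquad m_\pm=\frac{g_1-cg_0}{\pm\sqrt2-c}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $\mathcal I_\pm$ commute with $\nabla$, we have $Z\mathcal I_\pm=\mathcal I_\pm(Z+1)$, and $h$ decreases in time. So it suffices to bound $\mathcal I_\pm f$ itself. We mark values on the line of integration by primes. There $c'\mp\sqrt2=(\tau/\tau')(c\mp\sqrt2)$, and hence, for $\delta<1/4$,
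\[
\mu'^pS'^\delta\jp{c'}^{-3/4}\lesssim\mu^pS^\delta\jp c^{-3/4}(\tau/\tau')^{1/4-\delta}.
\]
For $f\in\cB^{p+2}$ we integrate this against $dt'/\tau'$. For $f\in h\cP^p$ we note that $dy'/dt'=(\pm\sqrt2-c')h'$, and that $|\pm\sqrt2-c'|\gtrsim1$ on the support of $f$. Thus the integral of $h'\jp{y'}^{-2}dt'$ over the support is bounded, and the estimate follows again.

The identities $(\pt\pm\sqrt2\px)\mathcal I_\pm f=f$ give the compatibility condition for $\beta$. Finally, \eqref{local} follows from $\pt(\mu^2G)+\px(c\mu^2G)=\mu^4ZG$ and $Zc=0$.
\end{proof}

\subsection{Expansion of the equation}
It is convenient to reduce \eqref{EP} to a scalar differential equation. Given a real function $\eta$ with small derivatives, put
\begin{equation}\label{pot}
\phi=\ln(1+\eta_x),\qquad \psi=\eta-\phi_x,\qquad \rho=\psi_x,\qquad v=-\frac{\psi_t}{1+\psi_x}.
\end{equation}
The first and the third equation in \eqref{EP} then hold identically. The left side of the second equation is $-\cE(\eta)$, where
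\[
\cE(\eta)=P\eta+\nabla\cdot\mathbf N,\qquad P=\Box-\px^2(\pt^2-\px^2).
\]
Here $\mathbf N$ is an analytic function of the $\nabla^\alpha\eta$, $1\le|\alpha|\le3$, which vanishes to second order at zero. The operator $\cE$ maps functions that are odd in $(t,x)$ to odd functions.

We consider profiles
\[
\eta=\beta+(\eta_1e^{i\vartheta}+c.c.)+\eta_*,\qquad \eta_1=\frac{-i\mu a}{k(1+k^2)},\qquad \eta_*=\sum_{|j|\ge2}\eta_je^{ij\vartheta},
\]
with $a\in\cP^0$, $\eta_*\in\cP^2$ and $\nabla\beta\in\cB^2$. On profiles, $\nabla$ acts as $\nabla+(\nabla\theta)\partial_\vartheta$. We decompose $\cE(\eta)=\cE_0+(\cE_1e^{i\vartheta}+c.c.)+\cE_*$ in the same way. Let $P_*$ multiply the $j$-th harmonic, $|j|\geq2$, by $j^2(1-j^2)k^4/(1+k^2)$. Its inverse preserves each $\cP^p$.

\begin{lemma}\label{Lexp}
There are smooth real functions $\gamma_1,\gamma_2,\gamma_3,\mathbf g,\mathbf l$ of $c$ such that
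\begin{align*}
\cE_*&=P_*\eta_*+\mu^2(i\gamma_1a^2e^{2i\vartheta}+c.c.)+R_*,\\
\cE_0&=\Box\beta+\nabla\cdot(\mu^2\mathbf g|a|^2)+R_0,\\
\cE_1&=-2q(k)\mu^3\big[Za-i\nu_1(k)S^{-1}a_{yy}-i\gamma_2|a|^2a+\gamma_3\tau\eta_2\bar a-i\tau(\mathbf l\cdot\nabla\beta)a\big]+R_1,
\end{align*}
with $(R_*,R_0,R_1)\in\cP^3\times\cZ^3\times\cP^4$. If $(a,\eta_*,\nabla\beta)$ is changed by an element of $\cP^p\times\cP^{p+2}\times\cB^{p+2}$, $p\geq1$, then $(R_*,R_0,R_1)$ changes by an element of $\cP^{p+3}\times\cZ^{p+3}\times\cP^{p+4}$.
\end{lemma}

\begin{proof}
The symbol of $P$ is $\mathsf p(\xi_0,\xi_1)=-(1+\xi_1^2)\xi_0^2+\xi_1^2(2+\xi_1^2)$, and $\mathsf p(j\nabla\theta)$ is the multiplier of $P_*$. This gives the linear part of $\cE_*$. For the first harmonic let $\mathbf e=(-c,1)$, so that $\nabla^2\theta=k_x\,\mathbf e\otimes\mathbf e$ and $\omega''(k)k_x=1/\tau$. For $f\in\cP^p$, Leibniz's rule and $\mathsf p(\nabla\theta)=0$ give
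\[
e^{-i\theta}P(fe^{i\theta})=-i\mathsf p'\cdot\nabla f-\tfrac12\mathsf p''(\mathbf e,\mathbf e)(ik_xf+f_{xx})\mod\cP^{p+3},
\]
where $\mathsf p'$ and $\mathsf p''$ are taken at $\nabla\theta$. Differentiating $\mathsf p(-\omega(k),k)=0$ twice yields $\mathsf p'=\mathsf p_0\,(1,c)$ and $\mathsf p''(\mathbf e,\mathbf e)=\mathsf p_0\omega''(k)$, with $\mathsf p_0=2(1+k^2)\omega(k)$. So the right side equals
\[
-i\mathsf p_0\tau^{-1}\big(Zf+\tfrac12f-i\nu_1(k)S^{-1}f_{yy}\big).
\]
Since $Z\mu=-\mu/2$, the choice $f=\eta_1$ gives the linear part of $\cE_1$.

Next we expand $\mathbf N$ by Taylor's formula. Each derivative that does not fall on an exponential raises the order by one. Products of two first harmonics contribute only to the harmonics $0,\pm2$, and their leading parts are the displayed terms of $\cE_0$ and $\cE_*$. The terms of order three in the first harmonic come from $\eta_1^2\bar\eta_1$, $\eta_2\bar\eta_1$ and $\eta_1\nabla\beta$. The coefficients are computed with $a$, $k$, $\eta_2$ and $\nabla\beta$ frozen, and they are real because $\cE$ preserves odd functions.

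Terms containing only $\beta$ occur only in $\cE_0$. Apart from $\Box\beta$ they lie in $\cB^5$. The rest of $R_0$ is the divergence of an element of $\cP^3$. All other terms have order at least three in $\cE_*$ and at least four in $\cE_1$. Finally, each remainder is a sum of products of the unknowns and their derivatives, with coefficients that depend smoothly on them. Replacing one factor by its increment raises the order by $p$, which proves the last statement.
\end{proof}

We remove the leading terms of $\cE_*$ and $\cE_0$ by writing
\begin{equation}\label{slave}
\eta_*=-P_*^{-1}\mu^2(i\gamma_1a^2e^{2i\vartheta}+c.c.)+r,\qquad
\beta=-\Box^{-1}\nabla\cdot(\mu^2\mathbf g|a|^2)+\beta' .
\end{equation}
By \eqref{local}, the equations become
\begin{equation}\label{red}
\begin{split}
\cE_*&=P_*r+R_*,\qquad\qquad \cE_0=\Box\beta'+R_0,\\
\cE_1&=-2q(k)\mu^3\big[\mathcal N(a)-ia\Gamma(Z|a|^2)+\gamma_3\tau r_2\bar a-i\tau(\mathbf l\cdot\nabla\beta')a\big]+R_1 .
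\end{split}
\end{equation}
Here $r_2$ is the second harmonic of $r$, and
\[
\mathcal N(a)=Za-i\nu_1(k)S^{-1}a_{yy}-i\nu_2(k)|a|^2a,\qquad
\Gamma f=\tau\sum_\pm l_\pm\,\mathcal I_\pm(\mu^4\tilde m_\pm f),
\]
with real functions $l_\pm,\tilde m_\pm\in C_c^\infty$ of $c$. The cubic coefficient is indeed $\nu_2(k)$. The first term in \eqref{local} is the mean flow that travels with velocity $c=\omega'(k)$, so we have performed exactly the algebraic eliminations that define the NLS equation at wave number $k$.

The operator $\Gamma$ preserves real functions. Since $\mu^4S^{-1}=h\mu^3S^{-1/2}$, Lemma \ref{Llong} gives, for $p\geq0$,
\begin{equation}\label{Gamma}
\Gamma(\cP^p)\subset\cB^p,\qquad \Gamma(S^{-1}\cP^p)\subset\cB^{p+1}.
\end{equation}

\begin{remark}\label{Rnu}
Let $\varkappa=1+k^2$, $q=q(k)$ and $c=\omega'(k)$. The mean and the second harmonic of $\rho$ have the coefficients
\[
\rho_0=-\frac{2qc+k^2\varkappa^{-2}}{2-c^2},\qquad
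\rho_2=\frac{\varkappa}{3k^2}\Big[(1+4k^2)\Big(1+\frac3{2\varkappa}\Big)-\frac1{2\varkappa^2}\Big].
\]
With $\bar v=c\rho_0+q\rho_2-3q$ and $\bar\phi=\rho_0+\rho_2/\varkappa-1-3/(2\varkappa)-\varkappa^{-2}$ one finds
\[
\nu_2(k)=-\frac k{2q}\Big[\frac{\rho_0+\rho_2}\varkappa+2q\bar v-\frac{\bar\phi}{\varkappa^2}+1-\frac1{2\varkappa^4}\Big].
\]
Thus $\nu_2(k)\sim2\sqrt2/(3k)$ as $k\to0$ and $\nu_2(k)\sim-4k^3/3$ as $k\to\infty$, while $\nu_1(k)$ has the sign of $k-k_*$. The proofs do not use this formula.
\end{remark}

\subsection{Removal of the residual}
Let $\chi_0(c)$ be a smooth cutoff supported in $|c-c_g|<\delta_1$ and equal to one for $|c-c_g|\le\delta_1/2$. Put
\[
a_0=\chi_0V\exp\big(i(\chi_0^2\nu_2(k)-\nu_2)|W|^2\log S\big),\qquad W_0=\chi_0W .
\]
The function $(\chi_0^2\nu_2(k)-\nu_2)|W|^2$ is $O(\epsilon)$ in $\mathcal S$. By \eqref{V}, the terms of $\mathcal N(a_0)$ without the factor $S^{-1}$ add up to $ia_0(\chi_0^2\nu_2(k)-\nu_2)(|W|^2-|V|^2)$. The terms with this factor cancel up to a relative error $O(\epsilon)$. Hence Lemma \ref{Lenv} shows that $a_0\in\cP^0$ is bounded and
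\begin{equation}\label{a0}
a_0-W_0e^{i\nu_2(k)|W_0|^2\log S}\in S^{-1}\cP^0,\qquad \mathcal N(a_0)\in\epsilon S^{-1}\cP^0\subset\cP^1 .
\end{equation}
In particular $Z|a_0|^2\in S^{-1}\cP^0$. The linearization of $\mathcal N$ at $a_0$ is
\[
\mathcal DY=ZY-i\nu_1(k)S^{-1}Y_{yy}-i\nu_2(k)(2|a_0|^2Y+a_0^2\bar Y).
\]

\begin{lemma}\label{Llin}
Let $p\ge1$ and $f\in\cP^p$. There is $Y\in\cP^p$ such that, with $G=2\Re(\bar a_0Y)$,
\[
\mathcal DY-ia_0\Gamma(ZG)-f\in\cP^{p+1}.
\]
\end{lemma}

\begin{proof}
We first solve $\mathcal DY=f$ modulo $\cP^{p+1}$. Suppose that $f\in S^{-j}\cP^p$ for some $j\ge0$. Let $E(S)=e^{i\nu_2(k)|W_0|^2\log S}$ and $\mathsf NY=2i\nu_2(k)W_0\Re(\bar W_0Y)$. This real-linear operator satisfies $\mathsf N^2=0$. Therefore
\[
Y(S)=-E(S)\int_S^\infty\big(1+\log(S/S')\,\mathsf N\big)\big(\overline{E(S')}f(S')\big)\frac{dS'}{S'}
\]
lies in $S^{-j}\cP^p$ and solves $ZY-i\nu_2(k)(2|W_0|^2Y+E^2W_0^2\bar Y)=f$. By \eqref{a0}, $\mathcal DY-f\in S^{-j-1}\cP^p$. After finitely many such steps we may assume that $j>C_1+1$, where $C_1=3\sup|\nu_2(k)a_0^2|$.

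Now replace $\nu_1(k)$ in $\mathcal D$ by the constant $\nu_1$. The backward propagator of this Schr\"odinger equation from $S'$ to $S$ has norm at most $(S'/S)^{C_1}$ on $L^2_y$. Duhamel's formula from $S=\infty$ thus gives a solution $Y$ with $\|Y\|_{L^2_y}\lesssim\mu^pS^{-j+\delta}$. The function $y^m\partial_y^lY$ solves the same equation, with additional sources that involve either a smaller $m$, or the same $m$ and a smaller $l$. Their coefficients are $O(S^\delta)$. By induction on $m$ and then on $l$, applied to the solutions that vanish at a large finite time, all these functions obey the same bound. The equation controls the $Z$-derivatives. So $\chi_0Y\in S^{-j}\cP^p$. Since $1-\chi_0$, the $y$-derivatives of $\chi_0$, and $\nu_1(k)-\nu_1$ are $O(\epsilon\jp y)$, we obtain $\mathcal D(\chi_0Y)-f\in\epsilon S^{-1}\cP^p\subset\cP^{p+1}$.

It remains to include the nonlocal term. For $Y\in\cP^p$, the definition of $\mathcal D$ and \eqref{a0} give
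\[
ZG=2\Re(\bar a_0\mathcal DY)\mod S^{-1}\cP^p,
\]
because the cubic terms cancel. Choose $Y$ with
\[
\mathcal DY=f+ia_0\Gamma\big(2\Re(\bar a_0f)\big)\mod\cP^{p+1}.
\]
The second term on the right does not contribute to $\Re(\bar a_0\mathcal DY)$. Hence $\Gamma(ZG)=\Gamma(2\Re(\bar a_0f))$ modulo $\cB^{p+1}$ by \eqref{Gamma}, and the lemma follows.
\end{proof}

For a function $U^a=(\rho^a,v^a)^T$ let $n^a=1+\rho^a$ and $\phi^a=\phi(\rho^a)$, and let $\Res$ be the left side of the second equation in \eqref{EP}.

\begin{definition}\label{adm}
A function $U^a\in C^1([0,\infty),H^J)$ is \emph{$(J,C_*)$-admissible} if it satisfies the first equation in \eqref{EP} and if there is a function $a$ such that, for all $t\ge0$,
\begin{gather*}
\|U^a\|_{H^J}\le C_*\epsilon^{1/2},\qquad \|\Res\|_{H^J}\le\mu^3,\qquad \|a\|_{L^\infty}\le C_*,\qquad\|a_x\|_{W^{J,\infty}}\le C_*\mu,\\
\big\|U^a-\mu(ae^{i\theta}\varphi(k)+c.c.)\big\|_{W^{J,\infty}}\le C_*\mu^2 .
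\end{gather*}
\end{definition}

\begin{proposition}\label{Pres}
For every $J\geq2$ there is $C_*$ with the following property. For every $M\ge2$ and all sufficiently small $\epsilon$, there is a $(J,C_*)$-admissible $U^a$ such that, for all $t\ge0$,
\begin{equation}\label{res}
\|\Res\|_{H^J}\le\tau^{-M},\qquad \|U^a-\epsilon\Psi_\Omega\|_{H^J}\lesssim\epsilon^{3/2}.
\end{equation}
\end{proposition}

It is essential that $C_*$ does not depend on $M$.

\begin{proof}
We show by induction on $p\ge1$ that there are $a\in a_0+\cP^1$, $r\in\cP^3$ and $\beta'$ with $\nabla\beta'\in\cB^3$ such that
\begin{equation}\label{stage}
\cE_*\in\cP^{p+2},\qquad \cE_0\in\cZ^{p+2},\qquad \cE_1\in\cP^{p+3}.
\end{equation}
For $p=1$ take $a=a_0$, $r=0$, $\beta'=0$, and use \eqref{red}, \eqref{Gamma} and \eqref{a0}.

Assume \eqref{stage}. First replace $r$ by $r-P_*^{-1}\cE_*$ and $\beta'$ by $\beta'-\Box^{-1}\cE_0$. By Lemmas \ref{Llong} and \ref{Lexp}, we now have $\cE_*\in\cP^{p+3}$ and $\cE_0\in\cZ^{p+3}$, while $\cE_1=2q(k)\mu^3f$ with $f\in\cP^p$. Next replace $a$ by $a+Y$, with $Y$ from Lemma \ref{Llin}, and keep $r$ and $\beta'$. Through \eqref{slave}, this changes $(a,\eta_*,\nabla\beta)$ by an element of $\cP^p\times\cP^{p+2}\times\cB^{p+2}$. So $\cE_*$ and $\cE_0$ stay in their improved classes. The quantities $a-a_0$, $\Gamma(Z|a|^2)$, $\tau r$ and $\tau\nabla\beta'$ all have order one. Hence the bracket in \eqref{red} changes by $\mathcal DY-ia_0\Gamma(ZG)$ modulo $\cP^{p+1}$. Thus $\cE_1\in\cP^{p+4}$, and the induction is complete.

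Take $p=2M$, set $\vartheta=\theta$, and define $U^a$ by \eqref{pot}. The residual bound follows from \eqref{norms}. By \eqref{pot}, \eqref{slave} and \eqref{local},
\[
U^a=\mu(ae^{i\theta}\varphi(k)+c.c.)+\mu^2U_2+\mu hU_3\mod\cP^3+\cB^3 .
\]
Here $U_2$ is quadratic in $a_0,\bar a_0$ and $U_3$ is linear in $\partial_ya_0,\partial_y\bar a_0$, with coefficients that are fixed smooth functions of $(c,\theta)$. Only $a-a_0$ and the terms in $\cP^3+\cB^3$ depend on $M$. Each of them is smaller than required in Definition \ref{adm} by a factor $C_M\mu S^\delta\le C_M\epsilon$. So $U^a$ is admissible, with $C_*$ independent of $M$, once $\epsilon$ is small.

Finally, $U^a-\mu(a_0e^{i\theta}\varphi(k)+c.c.)\in\cP^2+\cB^3$ is $O(\epsilon^{3/2})$ in $H^J$ by \eqref{norms}. On the other hand,
\[
\epsilon\Psi_\Omega=\mu Ve^{i\theta+i(\nu_2(k)-\nu_2)|W|^2\log S}\varphi(k_0)+c.c.
\]
By Lemma \ref{Lenv}, this differs from $\mu(a_0e^{i\theta}\varphi(k)+c.c.)$ by $O(\epsilon\mu\jp y^{-2})$, together with all $x$-derivatives. Since $\|\mu\jp y^{-2}\|_{L^2_x}\lesssim\epsilon^{1/2}$, we obtain \eqref{res}.
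\end{proof}

\section{\textbf{The basic ideas}}

Let $U^a$ be admissible and let $U$ be a nearby solution of \eqref{EP}. We measure the error by
\[
w=(w_1,w_2)^T=\big(n^a\ln(n/n^a),\ v-v^a\big)^T .
\]
For small errors, $\|w\|_{H^s}$ is comparable to $\|U-U^a\|_{H^s}$. Subtract the equations for $\ln n$ and $\ln n^a$, multiply by $n^a$, and use $\pt n^a+\px(n^av^a)=0$. Together with the difference of the momentum equations, this gives
\begin{equation}\label{err}
\pt w+\px(Lw+Fw)+\alpha\px w=g
\end{equation}
with $\alpha=w_2$ and
\[
L=\begin{pmatrix}0&1\\q(D)^2&0\end{pmatrix},\qquad
F=\begin{pmatrix}v^a&\rho^a\\ \frac1{n^a}-1+(e^{\phi^a}-\px^2)^{-1}-\jp D^{-2}&v^a\end{pmatrix}.
\]
The source has the components
\[
g_1=(\ln n^a)_xw_1w_2,\qquad g_2=-\Res-\px\big[\phi(\rho)-\phi(\rho^a)-\phi'(\rho^a)w_1\big].
\]
Since $\rho-\rho^a=w_1+O(w_1^2)$, it satisfies
\begin{equation}\label{g}
\|g\|_{H^s}\lesssim\|w\|_{H^s}^2+\|\Res\|_{H^s}.
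\end{equation}
The only nonlinear term that loses a derivative is thus a scalar transport term.

The coefficient $F$ has size $\mu=\tau^{-1/2}$, so a direct energy estimate allows a growth like $e^{C\sqrt\tau}$. No power of the residual can compensate for this. We shall reduce the growth rate to $C\mu^2=C/\tau$, which gives the following estimate.

\begin{proposition}\label{Plin}
For every integer $s\ge2$ there is $J=J(s)\ge s+2$, and for every $C_*$ there are $K,\epsilon_0>0$, such that the following holds. Let $\epsilon<\epsilon_0$, let $U^a$ be $(J,C_*)$-admissible, and let $w$ solve \eqref{err} between the times $t$ and $t'$, where $\alpha$ is real and $\|\alpha\|_{H^s}\le\mu^3$. Then
\[
\|w(t)\|_{H^s}\le\tau(t\vee t')^K\|w(t')\|_{H^s}+\Big|\int_{t'}^t\tau(t\vee t'')^K\|g(t'')\|_{H^s}\,dt''\Big|,
\]
where $t\vee t'=\max\{t,t'\}$.
\end{proposition}

The exponent $K$ may be large, but it does not depend on the order $M$ in Proposition \ref{Pres}. We can therefore choose $M$ much larger than $K$ and solve \eqref{err} from $t=\infty$. This is why no smallness of $A$ is needed.

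The obstacles to Proposition \ref{Plin} are the loss of one derivative and the resonances between the carrier wave and long waves. As in \cite{LP}, we treat the resonances with a low frequency weight. Here its width must shrink with the amplitude $\mu$ of the packet. The wave numbers in the packet keep a spread of order $\epsilon$, which is much larger than $\mu$ for $t\gg\epsilon^{-2}$. For this reason we cannot freeze the carrier frequency at $k_0$, and we use \eqref{u3} below instead.

\section{\textbf{The normal form transformation}}

In this section $t$ ranges over an interval $I$ on which $\lambda^{-2}\le\tau\le2\lambda^{-2}$, for a constant $\lambda\le\epsilon$. Thus $\mu\simeq\lambda$ and $|I|\le\lambda^{-2}$. For operators, $O(\lambda^j)$ refers to the norm on $H^s$ unless other spaces are named. Only finitely many derivatives of the coefficients are used, and $J(s)$ is chosen larger than their number.

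\begin{lemma}\label{Lu}
There is a real function $u=u_++u_-$, $u_-=\bar u_+$, where $u_+$ has spectrum in $|\zeta-k_0|\le2\delta_0$, such that
\begin{gather}
\|u\|_{L^\infty}\lesssim\lambda,\qquad\|U^a-\varphi(D)u\|_{W^{J,\infty}}\lesssim\lambda^2,\label{u1}\\
\|e\|_{L^\infty}\lesssim\lambda^3\quad\text{for }e:=\pt u+i\omega(D)u,\label{u2}\\
\big|\px\big(u_+(x-x_1)u_-(x-x_2)\big)\big|\lesssim\lambda^3(1+|x_1-x_2|).\label{u3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi_+$ be a real cutoff supported in $|\zeta-k_0|\le2\delta_0$ and equal to one for $|\zeta-k_0|\le\delta_0$. Put $u_+=\frac12\chi_+(D)(\rho^a+q(D)^{-1}v^a)$. Up to constants, the multipliers that occur have integrable, rapidly decaying kernels. For such a multiplier $m$, Taylor's formula and the bounds $a_x=O(\lambda)$, $k_x=O(\lambda^2)$ give $m(D)(ae^{i\theta})=m(k)ae^{i\theta}+O(\lambda)$ in $W^{J,\infty}$. Hence $u_+=\mu ae^{i\theta}+O(\lambda^2)$. This yields \eqref{u1} and $\px u_+=iku_++O(\lambda^2)$, which implies \eqref{u3}.

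By \eqref{u1} and the Poisson equation, the nonlinear part of the flux in \eqref{EP} is a quadratic expression in $u$ plus $O(\lambda^3)$ in $L^\infty$. The quadratic expression has spectrum within $4\delta_0$ of $\{0,\pm2k_0\}$, so $\chi_+(D)$ annihilates it. Since $\Res=O(\lambda^3)$, we obtain \eqref{u2}.
\end{proof}

A \emph{symbol of order $m$} is a smooth matrix function $b(\zeta,\xi)$, defined for $||\zeta|-k_0|\le3\delta_0$ and $\xi\in\R$, such that $\xi^{-m}b$ is a smooth function of $(\zeta,1/\xi)$ near $1/\xi=0$. Let $T_b[u]$ be the bilinear multiplier that maps $u=e^{i\zeta x}$ and $f=e^{i\xi x}f_0$ to $e^{i(\zeta+\xi)x}b(\zeta,\xi)f_0$. It is a pseudodifferential operator of order $m$ with symbol $(b(D,\xi)u)(x)$. All its seminorms are $O(\|u\|_{L^\infty})$, because $u$ has compact spectrum. By \eqref{u1}, on $H^s$ and on $H^{s+1}$,
\[
F=Q[u]+O(\lambda^2),\qquad
Q[u]=\begin{pmatrix}(q(D)u)&u\\-u-\jp D^{-2}(\jp D^{-2}u)\jp D^{-2}&(q(D)u)\end{pmatrix},
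\]
where the functions in parentheses act by multiplication. For the nonlocal part of $F$ this expansion holds from $H^s$ to $H^{s+2}$.

Let $\Lambda=-\px L$. Its symbol is $-i\omega(\xi)(\pi_+-\pi_-)$, where
\[
\pi_j(\xi)=\frac12\begin{pmatrix}1&j/q(\xi)\\jq(\xi)&1\end{pmatrix},\qquad j=\pm1 .
\]
Define $\Phi_{jl}=j\omega(\xi+\zeta)-\omega(\zeta)-l\omega(\xi)$ and $\mathcal Hb=\sum_{j,l}i\Phi_{jl}\,\pi_j(\xi+\zeta)\,b\,\pi_l(\xi)$. Then
\begin{equation}\label{hom}
(\pt-\Lambda)(T_b[u]f)=T_{\mathcal Hb}[u]f+T_b[e]f+T_b[u](\pt-\Lambda)f .
\end{equation}

\begin{lemma}\label{Ldiv}
A symbol of order $m$ that vanishes for $\xi=0$ and for $\xi=-\zeta$ has the form $\mathcal Hb$, where $b$ has order $m$ and the same support.
\end{lemma}

\begin{proof}
By symmetry let $\zeta>0$. Since $q$ is strictly decreasing, $\omega$ is strictly subadditive on $(0,\infty)$. As $\omega$ is odd, $\Phi_{++}$ vanishes only for $\xi=0$ and $\xi=-\zeta$. Since $\omega$ is increasing, $\Phi_{--}<0$. The functions $\Phi_{+-}$ and $\Phi_{-+}$ are strictly monotone in $\xi$ and vanish at $\xi=0$ and $\xi=-\zeta$, respectively. All these zeros are simple, because $0<\omega'(\zeta)<\omega'(0)$. As $|\xi|\to\infty$ we have $\Phi_{jj}\to j\zeta-\omega(\zeta)\ne0$ and $|\Phi_{j,-j}|\sim2|\xi|$. So each block can be divided by $i\Phi_{jl}$.
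\end{proof}

We introduce the weight and an auxiliary multiplier,
\[
\cJ=(1+\px)(\lambda+\px)^{-1},\qquad \Pi=\px(1+\px)^{-1}.
\]
They satisfy $\|f\|_{H^s}\le\|\cJ f\|_{H^s}\le\lambda^{-1}\|f\|_{H^s}$, $\cJ\Pi=O(1)$, and
\begin{equation}\label{J}
\cJ^{-1}=\Pi+\lambda(1+\px)^{-1},\qquad \cJ\px=1+\px-\lambda\cJ .
\end{equation}

\begin{lemma}\label{LNF}
Let $\Sigma=\operatorname{diag}(1/n^a,1)$. There is an invertible operator $\mathcal T=\mathcal T(t)$ with the following properties.

\emph{(a)} $\|\mathcal Tf\|_{H^s}\simeq\|\cJ f\|_{H^s}$, and $\mathcal T-\Sigma=O(\lambda^{-1})$ from $H^j$ to $H^{j+1}$ for $j=s-1,s$.

\emph{(b)} The function $\cR=\mathcal Tw$ satisfies
\begin{equation}\label{Req}
\pt\cR=\big(\Lambda+T_{b}[u]-v'\px\big)\cR+O(\lambda^2)\cR+\mathcal T(\pt w-\Lambda w+\px Fw),
\end{equation}
where $v'=v^a-q(D)u$ and $b=-i\xi q(\zeta)\mathrm{Id}+(\text{order }0)$.

\emph{(c)} $b=-\mathcal H\tilde b$, where $T_{\tilde b}[u]=\mathbf f\px+(\text{order }0)$ with a real symmetric matrix $\mathbf f(t,x)$.
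\end{lemma}

\begin{proof}
All transformations are linear, so we may omit the last term of \eqref{Req} and assume $\pt w=\Lambda w-\px Fw$. Let $\chi=\chi(D)$ be an even cutoff supported in $|\xi|\le2\delta_0$ and equal to one for $|\xi|\le\delta_0$. Put $z=\cJ w$. By \eqref{J} and $(1-\chi)\cJ=O(1)$,
\begin{equation}\label{z}
(\pt-\Lambda)z=-\cA z-\cJ\chi\px Q[u]\Pi z+O(\lambda^2)z,\qquad \cA=(1-\chi)(1+\px)F\Pi .
\end{equation}

\emph{Step 1: the first normal form.} By Lemma \ref{Ldiv}, the symbol of $\chi\px Q[u]\Pi$ equals $\mathcal Hb_1$ for some $b_1$ supported in $|\xi+\zeta|\le2\delta_0$. The operator $B_1=T_{b_1}[u]$ is smoothing and $O(\lambda)$, and $B_1\chi=0$. Thus $\cJ B_1=O(1)$. From \eqref{hom}, \eqref{u2} and \eqref{z} we obtain
\begin{equation}\label{B1}
(\pt-\Lambda)(\cJ B_1z)=\cJ\chi\px Q[u]\Pi z-\cJ B_1(1+\px)Q[u]\Pi z+O(\lambda^2)z .
\end{equation}
The first term cancels the second term of \eqref{z}. The next one is a priori only $O(\lambda)$.

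\emph{Step 2: the second normal form.} Extracting the factor $\px$ from $\Pi$, we write
\[
B_1(1+\px)Q[u]\Pi=\sum_{\sigma,\sigma'=\pm}T_{b_2}[u_\sigma,u_{\sigma'}]\px .
\]
Here $T_{b_2}$ is a trilinear multiplier whose symbol $b_2(\zeta,\zeta',\xi)\in C_c^\infty$ is supported in $|\xi+\zeta+\zeta'|\le2\delta_0$. It has a Schwartz kernel:
\[
T_{b_2}[u_\sigma,u_{\sigma'}]z=\int\check b_2(x_1,x_2,x_3)\,u_\sigma(x-x_1)u_{\sigma'}(x-x_2)z(x-x_3)\,dx_1dx_2dx_3 .
\]
If $\sigma\ne\sigma'$, then \eqref{u3} gives $T_{b_2}\px=\px T_{b_2}+O(\lambda^3)$. Since $\cJ\px$ is bounded at bounded frequencies, $\cJ T_{b_2}\px=O(\lambda^2)$.

If $\sigma=\sigma'$, then $|\xi+2\sigma k_0|\le8\delta_0$ on the support. The divisor
\[
j\omega(\xi+\zeta+\zeta')-\omega(\zeta)-\omega(\zeta')-l\omega(\xi)
\]
is then close to $-\sigma(2\omega(k_0)-l\omega(2k_0))$, and it is bounded away from zero by the choice of $\delta_0$. Dividing as in \eqref{hom}, we find a smoothing operator $B_2=O(\lambda^2)$ with
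\[
(\pt-\Lambda)(B_2z)=\sum_\sigma T_{b_2}[u_\sigma,u_\sigma]\px z+O(\lambda^3)z .
\]

Let $B=B_1+B_2$ and $\tilde z=(1+\cJ B)z$. The operator $B$ acts only on frequencies $|\xi|\ge k_0/2$ and produces only frequencies $|\xi|\le2\delta_0$. Hence $1+\cJ B$ has the bounded inverse $1-\cJ B$. Moreover $\cA\cJ B=O(\lambda^2)$, because $\Pi\cJ=O(1)$. Combining \eqref{z} and \eqref{B1}, we get
\begin{equation}\label{zt}
\pt\tilde z=(\Lambda-\cA)\tilde z+O(\lambda^2)\tilde z .
\end{equation}

\emph{Step 3: the principal part.} Put $\cR=\Sigma\tilde z$, that is, $\mathcal T=\Sigma(1+\cJ B)\cJ$. Part (a) follows from $\cJ-1=(1-\lambda)(\lambda+\px)^{-1}$ and $\cJ B\cJ=O(1)$. The operator $\Lambda-\cA$ equals $-\mathbf A\px$ plus a bounded operator, where
\[
\mathbf A=\begin{pmatrix}v^a&n^a\\1/n^a&v^a\end{pmatrix},\qquad
\Sigma\mathbf A\Sigma^{-1}=\begin{pmatrix}0&1\\1&0\end{pmatrix}+v^a\,\mathrm{Id}.
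\]
Therefore $(\pt\Sigma)\Sigma^{-1}+\Sigma(\Lambda-\cA)\Sigma^{-1}=\Lambda-v^a\px+\mathcal C$, with $\mathcal C$ bounded. By \eqref{u1} and the continuity equation, $\rho^a=u+O(\lambda^2)$ and $\pt\rho^a=-i\omega(D)u+O(\lambda^2)$. So $\mathcal C$ is a multiplier $T[u]$ of order zero plus $O(\lambda^2)$. This proves (b).

Collecting the terms linear in $u$ gives $b=-\mathcal H\operatorname{diag}(1,0)-b_3$, where $b_3$ is the symbol of $(1-\chi)(1+\px)Q[u]\Pi$. The symbol $b_3$ vanishes for $\xi=0$ and for $\xi=-\zeta$. By Lemma \ref{Ldiv}, $b=-\mathcal H\tilde b$ with $\tilde b$ of order one. The leading term of $b$ and the behavior of $\Phi_{jl}$ at infinity give
\[
\tilde b=\sum_{j=\pm1}\frac{\xi q(\zeta)}{j\zeta-\omega(\zeta)}\pi_j(\infty)+(\text{order }0).
\]
The matrices $\pi_j(\infty)$ are real and symmetric. The multiplier $q(\zeta)/(i(j\zeta-\omega(\zeta)))$ is odd and imaginary, so it preserves real functions. This proves (c).
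\end{proof}

\section{\textbf{The error estimates}}

\begin{proof}[Proof of Proposition \ref{Plin}]
As usual, we may regularize and assume that $w$ has one more derivative. We first work on an interval $I$ as in Section 4. By Lemma \ref{LNF}(a),
\[
\mathcal T(\alpha\px w)-\alpha\px\cR=-\alpha(\px\Sigma)w+(\mathcal T-\Sigma)(\alpha\px w)-\alpha\px(\mathcal T-\Sigma)w .
\]
The $H^s$ norm of the right side is $\lesssim\lambda^{-1}\|\alpha\|_{H^s}\|w\|_{H^s}\lesssim\lambda^2\|\cR\|_{H^s}$. Thus \eqref{Req} becomes
\[
\pt\cR=\Lambda\cR+T_b[u]\cR+\mathcal Y,\qquad \mathcal Y=-(v'+\alpha)\px\cR+O(\lambda^2)\cR+\mathcal Tg .
\]
Define the energy
\[
E=\big\langle(\mathsf M+\mathsf M_1[u])\cR,\cR\big\rangle_{L^2},
\]
where
\[
\mathsf M=\jp D^{2s}\operatorname{diag}(q(D)^2,1),\qquad
\mathsf M_1[u]=\mathsf MT_{\tilde b}[u]+T_{\tilde b}[u]^*\mathsf M .
\]
By Lemma \ref{LNF}(c), the terms of order $2s+1$ in $\mathsf M_1[u]$ cancel. So $\mathsf M_1[u]$ has order $2s$ and size $O(\lambda)$, and $E\simeq\|\cR\|_{H^s}^2$.

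Both $\mathsf M$ and $\lambda^{-1}\mathsf M_1[u]$ have the form $\px^s\mathbf m\px^s+(\text{order }2s-1)$, with a Hermitian matrix $\mathbf m(t,x)$ and uniform bounds. For a real scalar function $\alpha'$, integration by parts and Leibniz's rule therefore give
\begin{equation}\label{comm}
|\Re\langle\mathsf Mf,\alpha'\px f\rangle|+\lambda^{-1}|\Re\langle\mathsf M_1[u]f,\alpha'\px f\rangle|\lesssim\|\alpha'\|_{H^s+W^{s,\infty}}\|f\|_{H^s}^2 .
\end{equation}
We have $\Lambda^*\mathsf M=-\mathsf M\Lambda$. Together with \eqref{hom} and $\mathcal H\tilde b=-b$, this yields
\[
\pt\mathsf M_1[u]+\mathsf M_1[u]\Lambda+\Lambda^*\mathsf M_1[u]=-\mathsf MT_b[u]-T_b[u]^*\mathsf M+\mathsf M_1[e].
\]
The terms of size $\lambda$ in $dE/dt$ thus cancel, and
\[
\frac{dE}{dt}=\langle\mathsf M_1[e]\cR,\cR\rangle+2\Re\langle\mathsf M\cR,\mathcal Y\rangle+2\Re\langle\mathsf M_1[u]\cR,T_b[u]\cR+\mathcal Y\rangle .
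\]
Now $T_b[u]=-(q(D)u)\px+O(\lambda)$, and $v'=O(\lambda^2)$ in $W^{s,\infty}$. By \eqref{u2} and \eqref{comm},
\[
\Big|\frac{dE}{dt}\Big|\lesssim\lambda^2E+E^{1/2}\|\cJ g\|_{H^s}.
\]
Since $|I|\le\lambda^{-2}$, Gronwall's inequality gives, for $t,t'\in I$,
\[
\|\cJ w(t)\|_{H^s}\le C\Big(\|\cJ w(t')\|_{H^s}+\Big|\int_{t'}^t\|\cJ g\|_{H^s}\,dt''\Big|\Big),
\]
where $C$ depends only on $s$, $k_0$ and $C_*$. The norms $\|\cJ\cdot\|_{H^s}$ of adjacent dyadic intervals are uniformly equivalent. Any two times $t,t'$ are connected by at most $1+\log_2\tau(t\vee t')$ such intervals. We iterate the last estimate and use $\|f\|_{H^s}\le\|\cJ f\|_{H^s}\lesssim\tau^{1/2}\|f\|_{H^s}$ at the two ends. Since $\tau\ge\epsilon^{-2}$, all constants are absorbed in a fixed power of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
In the variables $(\ln n,v)$, equation \eqref{EP} is a symmetric hyperbolic system with the smoothing perturbation $\px\phi(\rho)$. By the standard theory \cite{K}, it is locally well posed in both time directions for small data in $H^s$, $s\ge2$. A solution continues as long as its $H^s$ norm stays small.

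\emph{Existence.} Let $s'=J(s)+2$. Take $C_*$ from Proposition \ref{Pres} with $J=J(s')$, and then $K'$ from Proposition \ref{Plin} at the level $s'$. Put $m=K'+2$, and only now choose $U^a$, with $M=2m$. For $j\in\mathbb N$, let $U_j$ be the solution with $U_j(j)=U^a(j)$, solved backward in time. Suppose that its error satisfies $\|w\|_{H^{s'}}\le\tau^{-m}$ on $[t,j]$. Then $\|\alpha\|_{H^{s'}}\le\mu^3$ there. By \eqref{g}, \eqref{res} and Proposition \ref{Plin},
\[
\|w(t)\|_{H^{s'}}\le C\int_t^\infty\tau(t'')^{K'-2m}dt''\le C\tau^{-m-1}\le C\epsilon^2\tau^{-m}.
\]
For small $\epsilon$ this improves the assumption. Hence $U_j$ exists on $[0,j]$, and $\|U_j-U^a\|_{H^{s'}}\lesssim\tau^{-m}$ uniformly in $j$. The equation bounds $\pt U_j$ in $H^{s'-1}$. So a subsequence of $(U_j,\phi(\rho_j))$ converges locally uniformly, with its lower order $x$-derivatives, to a global solution of \eqref{EP}. The limit $U^\epsilon$ lies in $C([0,\infty),H^{s'-1})$ and satisfies
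\begin{equation}\label{shadow}
\|U^\epsilon(t)-U^a(t)\|_{H^{s'}}\lesssim\tau^{-m},\qquad t\ge0 .
\end{equation}

\emph{Proof of (i) and (ii).} By \eqref{res} and \eqref{shadow}, estimate \eqref{main3} holds even in $H^{s+1}$, and hence also in $W^{s,\infty}$. With $\theta_0=k_0x-\omega_0t+Sy^2/(4\nu_1)$ we have
\begin{equation}\label{diff}
\epsilon\Psi_\Omega-\epsilon\Psi_{NLS}=\mu V(e^{i\Omega}-1)e^{i\theta_0}\varphi(k_0)+c.c.
\end{equation}
Since $k'(c_g)=1/(2\nu_1)$, Taylor's formula in \eqref{Omega} gives $|\Omega|\lesssim\epsilon S\jp y^3$, and $|\px^j\Omega|\lesssim\epsilon\jp y$ for $j\ge1$. Also $|\px^j\theta_0|\lesssim\jp y$ for $j\ge1$. By Lemma \ref{Lenv}, the function \eqref{diff} and its $x$-derivatives are therefore bounded by $C\mu\min\{1,\epsilon S\}\jp y^{-2}$. Its $H^s$ norm is $\lesssim\epsilon^{3/2}S$, and its $W^{s,\infty}$ norm is
\[
\lesssim\epsilon S^{-1/2}\min\{1,\epsilon S\}\le\epsilon^{3/2}.
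\]
This proves \eqref{main1} and \eqref{main2}.

\emph{Proof of (iii).} At $t=T_1\epsilon^{-3}$ we have $\epsilon S\to T_1$. Since $k''(c_g)=6\gamma$, it follows that $\Omega\to\gamma T_1y^3$ locally uniformly in $y$. Moreover $|V|\to|W|$, with a uniform Schwartz majorant. Let $f=V(e^{i\Omega}-1)$. The squared $L^2$ norm of \eqref{diff} equals
\[
2\epsilon|\varphi(k_0)|^2\int\big(|f|^2+\Re(f^2e^{2i\theta_0})\big)dy .
\]
On bounded sets of $y$ we have $\partial_y\theta_0\sim k_0/h$ and $\partial_yf=O(S^\delta)$. So the oscillatory term tends to zero, by one integration by parts. Dominated convergence and \eqref{main3} give \eqref{main4}.

\emph{Proof of (iv).} By \eqref{shadow}, $U^\epsilon$ itself is $(J(s),2C_*)$-admissible, with zero residual. Use it in place of $U^a$, and let $K_1$ be the exponent of Proposition \ref{Plin} at the level $s$. Consider times with $\tau^{2K_1+4}d\le1$, and suppose that $\|w\|_{H^s}\le\tau^{K_1+1}d$ up to time $t$. Then $\|\alpha\|_{H^s}\le\mu^3$, and
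\[
\|w(t)\|_{H^s}\le C\tau^{K_1}\big(d+\tau^{2K_1+3}d^2\big)\le2C\tau^{K_1}d .
\]
This again improves the assumption. So (iv) holds with $K=K_1+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Choose $A_j(\cdot,0)\in\mathcal S$ converging to $A(\cdot,0)$ in $H^{1,1}$. In the defocusing case, conservation of mass and energy and the pseudoconformal law \cite[Chapter 7]{C} give $\|A_j(T)\|_{H^1}\lesssim1$ and $\|A_j(T)\|_{L^4}^4\lesssim T^{-1}$, uniformly in $j$. Hence $\|A_j(T)\|_{L^\infty}\lesssim T^{-1/6}$ uniformly in $j$. On bounded time intervals $A_j\to A$ in $H^1$. It follows that $A_j\to A$ uniformly on $\R\times[0,\infty)$. Each $A_j$ is a scattering solution by \cite{DZ}, so Theorem \ref{Thm1} applies, with constants $C_j$ and $\epsilon_j$. Let $j=j(\epsilon)\to\infty$ so slowly that $\epsilon<\epsilon_j$ and $C_j\epsilon^{1/2}\to0$. Then \eqref{main1} gives the assertion.
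\end{proof}

\end{document}
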